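\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{\varepsilon}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Many-particle limits of multi-species pile-ups with stable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$ particles of several species in a bounded domain. They interact through pair potentials with integrable tails, whose range shrinks as $n\to\infty$. For two species on an interval, van Meurs identified the $\Gamma$-limit of the energy under sign, monotonicity and Fourier conditions on the potentials.

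We replace all of these conditions by thermodynamic stability, and show that stability cannot be dropped. The result holds for any number of species. For singular repulsive cores it holds up to dimension three, and for Coulomb cores or superstable potentials it holds in every dimension. In the intermediate scaling regime the limit density is the high-density limit of the ground state energy. It equals the known quadratic expression precisely when the matrix of Fourier transforms is positive semi-definite. As an application we treat dislocation walls at every non-zero phase shift.
\end{abstract}

\maketitle

\section{Introduction}

Continuum models of plasticity describe dislocations by their densities. To justify such a model one passes to the many-particle limit in a system with several species, since dislocations come with different Burgers vectors. Van Meurs \cite{vM18} did so for the energy of positive and negative dislocation walls, with the stated aim of assuming as little as possible about the interactions. When the interaction range tends to zero, his theorem still needs repulsive, monotone and ordered potentials. In the intermediate scaling regime it also needs non-negative Fourier transforms.

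In this paper we prove $\Gamma$-convergence without these conditions (Theorem \ref{t:main}), show that the condition which replaces them is necessary (Theorem \ref{t:unst}), and determine when the quadratic limit of \cite{vM18} is the correct one (Theorem \ref{t:quad}).

\subsection{The particle system}

Let $d,S\in\N$, and let $\Omega\subset\R^d$ be the closure of a non-empty bounded open set, with $|\partial\Omega|=0$. The species $a,b\in\{1,\dots,S\}$ interact through Borel potentials $V_{ab}:\R^d\to(-\infty,\infty]$ with $V_{ab}(x)=V_{ba}(-x)$. The energy of $n$ particles with positions $x_i\in\Omega$ and species $b_i$ is
\begin{equation}\label{En}
 E_n=\frac1{n^2}\sum_{i<j}\alpha_n^d\,V_{b_ib_j}\big(\alpha_n(x_i-x_j)\big).
\end{equation}
The setting of \cite{vM18} is $\Omega=[0,1]$, $S=2$, $V_{11}=V_{22}=V$ and $V_{12}=W$. We omit the external force of \cite{vM18}. It is a continuously converging perturbation, so it can be added to all $\Gamma$-limits below.

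We regard $E_n$ as a function of $\mu_n=(\mu_n^a)_a$, where $\mu_n^a=\frac1n\sum_{b_i=a}\delta_{x_i}$, and extend it by $\infty$ to
\[
 M(\Omega):=\Big\{\mu=(\mu^1,\dots,\mu^S):\ \mu^a\ge0,\ \textstyle\sum_a\mu^a(\Omega)=1\Big\}.
\]
This space is compact and metrisable in the narrow topology.

A \emph{configuration} $X$ is a finite family of particles $(y_i,b_i)$ in $\R^d$, whose positions may coincide. We write $N(X)\in\N_0^S$ for the numbers of particles of each species, $|X|$ for their sum, and
\[
 H(X):=\sum_{i<j}V_{b_ib_j}(y_i-y_j).
\]
Following \cite{Ru69,Ru70}, we call $H$ \emph{stable} if there is a $B\ge0$ with
\begin{equation}\label{stab}
 H(X)\ge-B|X|\qquad\text{for all }X.
\end{equation}
It is \emph{superstable} if $H(X)\ge c\sum_{z\in\Z^d}|X\cap(z+[0,1)^d)|^2-B|X|$ for some $c>0$ and all $X$.

\subsection{The parameter $\alpha_n$}

For $\alpha_n\to\alpha\in(0,\infty)$ the limit is the classical double integral. No sign or Fourier condition is needed there \cite{vM18,CP18}, and we do not revisit this case. We let $\alpha_n\to\infty$ and
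\[
 \kappa_n:=n/\alpha_n^d\to\kappa\in(0,\infty].
\]
Here $\kappa_n$ is the typical number of particles within one interaction range. For $d=1$, the cases $\kappa=\infty$ and $\kappa<\infty$ are the two remaining regimes of \cite[Thm.~1.1]{vM18}. Table \ref{tab} lists what is assumed there, apart from integrability and continuity.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Regime & & Conditions in \cite{vM18} & Density in Theorem \ref{t:main}\\
\midrule
$1\ll\alpha_n\ll n$ & $\kappa=\infty$ & $V,W$ non-increasing, $\widehat V\ge\widehat W\ge0$ & $\lim_{t\to\infty}t^{-2}\psi(t\sigma)$\\
$\alpha_n/n\to1/\kappa$ & $\kappa<\infty$ & $V,W$ non-increasing, $V\ge W\ge0$ & $\kappa^{-2}\psi(\kappa\sigma)$\\
\bottomrule
\end{tabular}
\caption{The two local regimes for $d=1$. The function $\psi$ is defined in \eqref{psi}.}\label{tab}
\end{table}

\subsection{Connection to the literature}

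The single-species limits in one dimension are due to \cite{GPPS13,vMMP14}. Their lower bounds rest on convexity or on the Fourier transform. The multi-species result \cite{vM19} allows higher dimensions, but its interaction range does not shrink. For single-species short-range energies of Riesz type we refer to \cite{HSV20,MS26}.

At fixed density, the existence of the thermodynamic limit for stable, tempered potentials is classical \cite{Fi64,Ru69}. Inhomogeneous states are treated in \cite{MP72} and, quantitatively, by Jex, Lewin and Madsen \cite{JLM23}. The latter work imposes no sign or Fourier condition, but it concerns one species, superstable potentials and bounded densities. Theorem \ref{t:main} with $\kappa<\infty$ and superstable $H$ should be seen as a variational, multi-species counterpart of these results.

The closest work for $\kappa=\infty$ is that of S\"ut\H o \cite{Su11}, on one superstable species on a torus. He sends the density to infinity at fixed volume, obtains the mean-field functional, and shows that the sign of the Fourier transform decides whether ground states become uniform. Theorem \ref{t:quad} is the version of this dichotomy for our $\Gamma$-limit. He proves that the high-density limit is uniform in the volume for bounded potentials, and leaves singular potentials open \cite[\S3]{Su11}. Such uniformity is exactly what the intermediate regime requires. Proposition \ref{p:cell} provides it for cubes with free boundary.

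\subsection{Theorem \ref{t:main}: $\Gamma$-convergence of $E_n$}

Throughout, $|x|$ is the maximum norm on $\R^d$, and $|\sigma|=\sum_a|\sigma^a|$ on $\R^S$.

\begin{ass}[Tails]\label{a:tail}\
\begin{enumerate}[(i)]
\item $\tau(r):=\int_{|x|\ge r}\max_{a,b}(V_{ab})_+\,dx<\infty$ for all $r>0$. If $\kappa=\infty$, also $\tau(0)<\infty$.
\item $V_{ab}(x)\ge-\phi(|x|)$ for a non-increasing $\phi:[0,\infty)\to[0,\infty)$ with $\int_0^\infty\phi(r)r^{d-1}dr<\infty$.
\end{enumerate}
\end{ass}

\begin{ass}[Stability]\label{a:stab}
$H$ is stable, and at least one of the following holds.
\begin{enumerate}[(a)]
\item $d\le2$, and either $\kappa<\infty$ or $V_{aa}(0)<\infty$ for all $a$.
\item For all $a$, $\lim_{x\to0}V_{aa}(x)=V_{aa}(0)=\infty$. If $d\ge4$, then moreover $V_{aa}(x)\ge c|x|^{-s}$ near $0$ for some $c>0$ and $s>d(d-3)/(d+1)$.
\item $H$ is superstable.
\end{enumerate}
\end{ass}

With $Q_L:=[0,L]^d$ and $e(L,N):=\inf\{H(X):X\subset Q_L,\ N(X)=N\}$, we set
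\begin{equation}\label{psi}
 \psi(\sigma):=\lim_{L\to\infty}L^{-d}e\big(L,\lfloor L^d\sigma\rfloor\big),\qquad\sigma\in(0,\infty)^S,
\end{equation}
and
\[
 \psi_t(\sigma):=t^{-2}\psi(t\sigma)\quad(0<t<\infty),\qquad
 \psi_\infty:=\sup_{t>0}\psi_t,\qquad
 \psi_\kappa^\rec(\sigma):=\lim_{t\to\infty}t^{-1}\psi_\kappa(t\sigma).
\]

\begin{thm}[$\Gamma$-convergence]\label{t:main}
Let $\alpha_n\to\infty$ and $\kappa_n\to\kappa\in(0,\infty]$, and let Assumptions \ref{a:tail} and \ref{a:stab} hold. Then the limit \eqref{psi} exists and extends to a continuous convex function on $[0,\infty)^S$, and $\psi_t$ is non-decreasing in $t$. The energies $E_n$ $\Gamma$-converge in $M(\Omega)$ to
\begin{equation}\label{E}
 E(\mu)=\int_\Omega\psi_\kappa(\rho)\,dx+\int_\Omega\psi_\kappa^\rec\Big(\frac{d\mu_{\rm s}}{d|\mu_{\rm s}|}\Big)\,d|\mu_{\rm s}|,
\end{equation}
where $\mu=\rho\,dx+\mu_{\rm s}$ is the Lebesgue decomposition. In cases (b) and (c), $E(\mu)=\infty$ unless $\mu_{\rm s}=0$ and $\rho\in L^2$.

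If all $\mu^a\ne0$, a recovery sequence exists for any prescribed particle numbers $N_n$ with $|N_n|=n$ and $N_n/n\to\mu(\Omega)$.
\end{thm}

\begin{thm}[Stability is necessary]\label{t:unst}
Let $\tau(0)<\infty$, and suppose that $H$ is not stable. Then there is a sequence $k_n\to\infty$ such that $E_n$ $\Gamma$-converges to the constant $-\infty$ whenever $\kappa_n\le k_n$ for all large $n$. This includes every sequence with $\kappa<\infty$, and some sequences with $\kappa=\infty$.
\end{thm}

For $\kappa=\infty$, the limit density in \cite{vM18} is
\[
 q(\sigma):=\frac12\sum_{a,b}\Big(\int_{\R^d}V_{ab}\Big)\sigma^a\sigma^b .
\]
To compare it with $\psi_\infty$, we define for non-negative measures $\nu=(\nu^a)_a$ on $Q_L$
\[
 I(\nu):=\frac12\sum_{a,b}\iint V_{ab}(x-y)\,d\nu^a(x)\,d\nu^b(y),\qquad
 e_{\rm c}(L,\sigma):=\inf\{I(\nu):\nu(Q_L)=L^d\sigma\}.
\]
Let $\widehat{\mathbf V}(\xi)$ be the Hermitian matrix with entries $\int V_{ab}(x)e^{-2\pi i\xi\cdot x}dx$.

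\begin{thm}[The density in the intermediate regime]\label{t:quad}
Let Assumptions \ref{a:tail} and \ref{a:stab} hold with $\kappa=\infty$, and let $\sigma\in(0,\infty)^S$.
\begin{enumerate}[(i)]
\item If all $V_{ab}$ are lower semi-continuous, then $\psi_\infty(\sigma)=\lim_{L\to\infty}L^{-d}e_{\rm c}(L,\sigma)$.
\item $\psi_\infty(\sigma)\le q(\sigma)$. The inequality is strict if $\widehat{\mathbf V}(\xi)$ has a negative eigenvalue for some $\xi$.
\item Let $V_{ab}(x)=U_{ab}(x)+\delta_{ab}v_a(\|x\|_2)$, where $U_{ab}\in C(\R^d)$, and $v_a:[0,\infty)\to[0,\infty]$ is continuous, non-increasing and finite on $(0,\infty)$. Then $\psi_\infty=q$ if and only if $\widehat{\mathbf V}(\xi)$ is positive semi-definite for all $\xi$.
\end{enumerate}
\end{thm}

\subsection{Comments on Theorem \ref{t:main}}

\emph{Assumptions on $V$ and $W$}. In the setting of \cite{vM18}, let $V$ be lower semi-continuous at $0$. If $H$ is stable, then (a) holds when $V(0)<\infty$, and (b) holds when $V(0)=\infty$. For integrable potentials, Theorems \ref{t:main} and \ref{t:unst} thus form a complete alternative: under Assumption \ref{a:tail}, the limit \eqref{E} holds in all the regimes considered if and only if $H$ is stable. The same is true for any number of species with singular cores when $d\le3$. It is also true for Coulomb cores in every dimension, since $d-2>d(d-3)/(d+1)$. The potentials of Table \ref{tab} are non-negative, hence stable with $B=0$.
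\smallskip

\emph{The Fourier condition}. For two species, the criterion in Theorem \ref{t:quad}(iii) reads $\widehat V\ge|\widehat W|$. Monotonicity and the sign of $\widehat W$ play no role. When the criterion fails, the $\Gamma$-limit still exists but takes a different value. For instance, let $d=S=1$ and let $V$ be the indicator function of $(-1,1)$; this is the penetrable sphere model of \cite{Su11}. Then $I(\nu)\ge\frac12\sum_k\nu([k,k+1))^2$, with equality for measures on $\Z$. Hence $\psi_\infty(\sigma)=\frac12\sigma^2$, whereas $q(\sigma)=\sigma^2$.
\smallskip

\emph{Proof strategy}. We use random thinning in three ways.

First, keeping each particle with probability $\kappa'/\kappa_n$ preserves the normalised energy in expectation. This is a form of the classical monotonicity of the minimal energy per pair (see \cite[\S3]{Su11}). It reduces the lower bound at $\kappa=\infty$ to finite $\kappa$ and replaces the Fourier argument.

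Second, keeping one particle from each group of close particles turns stability and a singular core into equi-integrability.

Third, thinning with slowly varying probabilities gives an analogue of the IMS localisation formula \cite{CFKS87}. It lets us cut a configuration into cells even though the attraction between cells is not controlled by the energy. The cut-offs must avoid concentrations of particles. The idea of optimising radial cut-offs against a weight is taken from Bella and Sch\"affner \cite{BS21}.

\subsection{Discussion and conclusion}

We do not know whether the alternatives (a)--(c) can be removed from Assumption \ref{a:stab} in full generality. The cases left open are stable but not superstable systems with bounded cores in $d\ge3$, with weakly singular cores in $d\ge4$, or with cores that are neither all bounded nor all divergent (unless $d\le2$ and $\kappa<\infty$). The dimension enters through the exponent $\beta$ in Lemma \ref{l:cut}. We make no claim on the gradient flows studied in \cite{vM18}.

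In \S\ref{s:appl} we apply the theorems to dislocation walls, and \S\ref{s:not} collects notation. Theorems \ref{t:main}, \ref{t:unst} and \ref{t:quad} are proved in \S\ref{s:pf}, \S\ref{s:unst} and \S\ref{s:quad}.

\section{Application to dislocation walls}\label{s:appl}

Let the negative walls be shifted vertically by a fraction $t\in(0,1)$ of the period. By \cite[\S2]{vM18}, the potentials are
\[
 V(r)=r\coth r-\log|2\sinh r|,\qquad
 W(r)=\tfrac12\log\big(2\cosh2r-2\cos2\pi t\big)-\frac{r\sinh2r}{\cosh2r-\cos2\pi t}.
\]
The theorem in \cite{vM18} covers $t\in[\frac14,\frac34]$. For other $t$, walls of opposite sign attract each other at large distances. At $t=0$ we have $W=-V$, and $E_n$ is unbounded from below.

\begin{cor}
For every $t\in(0,1)$, Theorem \ref{t:main} applies for all $\kappa\in(0,\infty]$, and
\[
 \psi_\infty(\sigma^+,\sigma^-)=\frac{\pi^2}6(\sigma^+-\sigma^-)^2+2\pi^2t(1-t)\,\sigma^+\sigma^- .
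\]
\end{cor}

\begin{proof}
Expanding in powers of $e^{-2|r|}$ gives $V=\sum_{k\ge1}g_k$ and $W=-\sum_{k\ge1}\cos(2\pi kt)\,g_k$, where
\[
 g_k(r)=\Big(\frac1k+2|r|\Big)e^{-2k|r|},\qquad \widehat g_k(\xi)=\frac{2k^2}{(k^2+\pi^2\xi^2)^2}>0 .
\]
As $\cos2\pi kt$ is neither identically $1$ nor identically $-1$, we have $|\widehat W|<\widehat V$ on $\R$. Since $W$ is a Schwartz function, $|\widehat W|\le\widehat g_1$ outside a compact set. By uniform convergence on that set, $U:=\sum_{k\le K}g_k$ satisfies $\widehat U\ge|\widehat W|$ on $\R$ for some $K$. The continuous matrix kernel formed by $U$ and $W$ is thus positive semi-definite. Since $V\ge U$, we get $H(X)\ge-\frac12U(0)|X|$.

Assumptions \ref{a:tail} and \ref{a:stab}(b) follow, and Theorem \ref{t:quad}(iii) gives $\psi_\infty=q$. Finally, $\widehat V(0)=\pi^2/3$ and $\widehat W(0)=-2\pi^2(t^2-t+\frac16)$.
\end{proof}

\section{Notation and functional framework}\label{s:not}

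Cubes have sides parallel to the axes. We set $\cQ_L:=\{L(k+[0,1)^d):k\in\Z^d\}$. For integer $L$ we identify a cube in $\cQ_L$ with its set of lattice points. We abbreviate $V_{ij}:=V_{b_ib_j}(y_i-y_j)$. If $X'$ arises from $X$ by keeping particle $i$ with probability $p_i$, independently, then
\begin{equation}\label{thin}
 \EE H(X')=\sum_{i<j}p_ip_jV_{ij}.
\end{equation}
The rescaled configuration $X_n:=(\alpha_nx_i,b_i)_{i\le n}$ satisfies
\[
 |X_n|=\kappa_n\alpha_n^d,\qquad E_n=\kappa_n^{-2}\alpha_n^{-d}H(X_n).
\]

We use that the $\Gamma$-limsup is lower semi-continuous. We also use the following facts on a lower semi-continuous convex function $f:[0,\infty)^S\to\R$ with $f(0)=0$.
\begin{enumerate}[(F1)]
\item $f$ is continuous and is the supremum of its affine minorants. Moreover, $f(\sigma+\sigma')\le f(\sigma)+f^\rec(\sigma')$ \cite[Thms.~10.2, 12.1, 8.5]{Ro70}.
\item If $f\ge0$, the functional \eqref{E}, with $f$ in place of $\psi_\kappa$ and $\R^d$ in place of $\Omega$, is weakly-$*$ lower semi-continuous \cite[Thm.~2.34]{AFP00}. By adding a linear function, this extends to $f\ge-C|\sigma|$ for measures supported in a fixed compact set.
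\end{enumerate}

\section{Proof of Theorem \ref{t:main}}\label{s:pf}

Assumption \ref{a:tail} and \eqref{stab} hold throughout this section.

\subsection{Cutting a configuration into cells}

In this subsection $\kappa$ is an arbitrary positive number. Given $X$, we set
\[
 u_z:=\kappa^{-1}|X\cap(z+[0,1)^d)|,\qquad z\in\Z^d.
\]
We consider configurations that satisfy
\begin{equation}\label{bd}
 \kappa\ge\kappa_0,\qquad |X|\le C_0\kappa R^d,\qquad H(X)\le C_0\kappa^2R^d .
\end{equation}

\begin{lem}[A priori estimates]\label{l:apr}
Let Assumption \ref{a:stab}(b) or (c) hold.
\begin{enumerate}[(i)]
\item There are $c,C>0$ with $H(X)\ge c|X|^2L^{-d}-C|X|$ for all $L\ge1$ and $X\subset Q_L$.
\item There is a $p\in[1,2]$ with $p\ge2(d-1)/(d+1)$ and the following property. For all $\kappa_0,C_0>0$ there are $C_1>0$ and a non-decreasing function $\omega$ with $\omega(0+)=0$ such that \eqref{bd} implies
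\[
 \sum_zu_z^p\le C_1R^d,\qquad \sum_{z\in A}u_z\le\omega\Big(\frac{\#A}{R^d}\Big)R^d\quad\text{for all finite }A\subset\Z^d .
\]
\end{enumerate}
\end{lem}

\begin{proof}
In case (c), both claims follow from the Cauchy--Schwarz inequality, with $p=2$. We consider case (b), and may assume $H(X)<\infty$.

Let $G_1,G_2,\dots\subset X$ be disjoint groups of $m\ge2$ particles each. Keep one uniformly chosen particle from each group, and each ungrouped particle with probability $1/m$, all independently. A pair survives with probability $0$ if it lies within a group, and with probability $m^{-2}$ otherwise. Taking expectations in \eqref{stab} gives
\begin{equation}\label{group}
 H(X)\ge\sum_kH(G_k)-Bm|X| .
\end{equation}

For $j\in\N$ let $T_j:=\min_a\inf_{|x|\le1/j}V_{aa}(x)$. Then $T_j\to\infty$, and we only use $j$ with $T_j>0$. Let $X_A$ be the particles in the unit cubes indexed by $A$. Divide each of these cubes into $j^d$ equal cubes. In each small cube, form as many groups of $m$ particles of equal species as possible. At most $mSj^d\#A$ particles of $X_A$ are left over, and each group has energy at least $T_jm^2/4$. Hence
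\begin{equation}\label{group2}
 H(X)\ge m\Big(\frac{T_j}4\big(|X_A|-mSj^d\#A\big)-B|X|\Big).
\end{equation}

For (i), fix $j$ with $T_j\ge8(B+1)$, and let $A$ index the unit cubes that meet $Q_L$. Put $D:=2Sj^d(2L)^d$ and $m:=\lfloor|X|/D\rfloor$. If $m\ge2$, then \eqref{group2} gives $H(X)\ge m|X|\ge|X|^2/(2D)$. Otherwise $|X|<2D$, and $H(X)\ge|X|^2/(2D)-(B+1)|X|$ by \eqref{stab}.

For (ii), take $m=\lceil\kappa\rceil+1$ in \eqref{group2}. With \eqref{bd} we obtain
\[
 \sum_{z\in A}u_z\le C_2\big(R^d/T_j+j^d\#A\big),
\]
where $C_2$ depends only on $\kappa_0,C_0,B,S$. So we may take $\omega(t):=C_2\inf_j(1/T_j+j^dt)$.

If $d\le3$, then $p=1$ is admissible. If $d\ge4$, let $p=2(d-1)/(d+1)$ and $A=\{z:u_z>2C_2j^d\}$. Then $C_2j^d\#A\le\frac12\sum_Au_z$, so $\sum_Au_z\le Cj^{-s}R^d$ for large $j$. Summing over $j=2^k$ gives
\[
 \sum_zu_z^p\le CR^d\Big(1+\sum_{k\ge0}2^{k(d(p-1)-s)}\Big).
\]
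The series converges because $d(p-1)=d(d-3)/(d+1)<s$.
\end{proof}

Let $\ell,m\in\N$ with $m\ge5$, and let $L=m\ell$. The \emph{children} of $Q\in\cQ_L$ are the $m^d$ cubes of $\cQ_\ell$ that it contains. We write $Q^\circ$ for $Q$ without its two outermost layers of children. Then $|Q\setminus Q^\circ|\le4dL^d/m$.

\begin{lem}[Cutting]\label{l:cut}
Let $p\in[1,2]$ satisfy $\beta:=d+1-2(d-1)/p\ge0$. There are a constant $C$ and a bounded function $\varpi$ on $\N$, depending only on $d,p,\phi$, such that $\varpi(\ell)\to0$ as $\ell\to\infty$ if $\beta>0$, and such that the following holds.

Let $H(X)<\infty$ and $M\ge1$. Let $\cG\subset\cQ_L$ be finite, and assume that $\sum_{z\in P}u_z^p\le M\ell^d$ for every child $P$ of every $Q\in\cG$. Let $X'$ be the set of particles outside $\bigcup_{Q\in\cG}Q^\circ$. Then there are random configurations $X_Q$ with $X\cap Q^\circ\subset X_Q\subset X\cap Q$ and
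\[
 \EE\sum_{Q\in\cG}H(X_Q)\le H(X)+B|X'|+\frac{M^2\varpi(\ell)}m\,\kappa^2L^d\#\cG+CM\kappa|X|\int_{\ell/2}^\infty\phi(r)r^{d-1}dr .
\]
\end{lem}

\begin{proof}
Put $\Phi(z):=\phi((|z|-1)_+)$. Then $V_{ij}\ge-\Phi(z-z')$ for particles in the unit cubes at $z$ and $z'$. For $r\in\{1,2,4,\dots\}$ let $\Phi_r:=\phi((r/2-1)_+)$. Since $\sum_r\Phi_rr^d<\infty$, the function
\[
 \varpi_0(\ell):=\sum_{r<2\ell}\Phi_r\,r^d\,(r/\ell)^\beta
\]
is bounded, and it tends to $0$ if $\beta>0$. We take $\varpi$ to be a constant multiple of $\varpi_0$.
\smallskip

\emph{Step 1: a cut-off around one child.}
Let $Q\in\cG$, and let $P\subset Q^\circ$ be a child. We construct $\eta^P:\Z^d\to[0,1]$, equal to $1$ on $P$ and to $0$ at distance at least $\ell$ from $P$, such that
\begin{equation}\label{eta}
 \sum_{|z-z'|\le\ell}\Phi(z-z')(\eta^P_z-\eta^P_{z'})^2u_zu_{z'}\le CM^2\varpi_0(\ell)\,\ell^d .
\end{equation}
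Let $t(z):=\dist(z,P)\in\N_0$. Set $w_t:=\sum_{t(z)=t}u_z^p$ for $0\le t\le2\ell$, and $w_t:=0$ for other $t\in\Z$. The points with $t(z)\le2\ell$ fill $5^d$ children of $Q$, so $\sum_tw_t\le5^dM\ell^d$. By the weak $(1,1)$ maximal inequality on $\Z$, there is a set $G\subset\{1,\dots,\ell\}$ with $\#G\ge\ell/2$ and
\[
 \sum_{|t-v|\le r}w_t\le CrM\ell^{d-1}\qquad\text{for all }v\in G,\ r\in\N .
\]
Define $\eta^P_z:=\#\{v\in G:v>t(z)\}/\#G$. Since $t$ is $1$-Lipschitz, for $t(z)\le t(z')$ we have
\[
 (\eta^P_z-\eta^P_{z'})^2\le\frac{|z-z'|}{(\#G)^2}\,\#\{v\in G:t(z)<v\le t(z')\}.
\]

Fix $v\in G$ and a dyadic $r<2\ell$. Consider the pairs with $r/2<|z-z'|\le\min\{r,\ell\}$ for which $v$ is counted on the right. Both points of such a pair lie in $\Sigma:=\{z:t(z)\le2\ell,\ |t(z)-v|\le r\}$. Young's convolution inequality gives
\[
 \sum_{\substack{z,z'\in\Sigma\\|z-z'|\le r}}u_zu_{z'}\le(2r+1)^{2d-2d/p}\Big(\sum_{z\in\Sigma}u_z^p\Big)^{2/p}\le Cr^{2d-2d/p}\big(rM\ell^{d-1}\big)^{2/p}.
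\]
Summing over $v$ and $r$, we bound the left-hand side of \eqref{eta} by
\[
 \frac C\ell\sum_{r<2\ell}\Phi_r\,r^{1+2d-2d/p}\big(rM\ell^{d-1}\big)^{2/p}=CM^{2/p}\varpi_0(\ell)\,\ell^d .
\]

\emph{Step 2: a cut-off for each cube.}
Let $\theta^Q:=\frac\pi2\max_{P\subset Q^\circ}\eta^P$. It equals $\pi/2$ on $Q^\circ$ and vanishes outside $Q$. We estimate
\[
 \mathcal D:=\sum_{Q\in\cG}\sum_{z,z'}\Phi(z-z')(\theta^Q_z-\theta^Q_{z'})^2u_zu_{z'} .
\]

Suppose that $|z-z'|\le\ell$ and $\theta_z^Q>\theta_{z'}^Q$, and let $P$ attain the maximum at $z$. Then $\theta^Q_z-\theta^Q_{z'}\le\frac\pi2(\eta^P_z-\eta^P_{z'})$. Moreover, $z'\notin Q^\circ$ and $\dist(z',P)<2\ell$. So $P$ is one of the at most $4dm^{d-1}$ children in the two outermost layers of $Q^\circ$. By \eqref{eta}, the pairs with $|z-z'|\le\ell$ contribute at most $CM^2\varpi_0(\ell)m^{-1}L^d\#\cG$ to $\mathcal D$.

By H\"older's inequality, $\sum_{z\in P}u_z\le M\ell^d$ for each child $P$ of a cube in $\cG$. The shell $j\ell<|z-z'|\le(j+1)\ell$ around a point $z'$ meets at most $Cj^{d-1}$ children. Hence the pairs with $|z-z'|>\ell$ contribute at most
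\[
 C\sum_{z'}u_{z'}\sum_{\substack{z\in\bigcup\cG\\|z-z'|>\ell}}\Phi(z-z')u_z
 \le C\frac{|X|}\kappa M\ell^d\sum_{j\ge1}j^{d-1}\phi(j\ell)
 \le CM\frac{|X|}\kappa\int_{\ell/2}^\infty\phi(r)r^{d-1}dr .
\]

\emph{Step 3: localisation.}
For a particle $i$ in the unit cube at $z_i$, put $\theta_i:=\sum_Q\theta^Q_{z_i}\in[0,\pi/2]$. Let $X_Q$ keep the particles of $X\cap Q$ independently with probabilities $\sin\theta_i$. Let $X_0$ keep the particles of $X$ independently with probabilities $\cos\theta_i$. By \eqref{thin},
\[
 \EE H(X_0)+\EE\sum_QH(X_Q)=\sum_{i<j}h_{ij}V_{ij}.
\]
Here $h_{ij}=\cos(\theta_i-\theta_j)$ if the two particles lie in the same cube of $\cQ_L$, and $h_{ij}=\cos\theta_i\cos\theta_j$ otherwise. In both cases,
\[
 0\le1-h_{ij}\le\tfrac12\sum_Q(\theta^Q_{z_i}-\theta^Q_{z_j})^2.
\]
Therefore $\sum_{i<j}h_{ij}V_{ij}\le H(X)+\kappa^2\mathcal D$. Finally, $X_0\subset X'$, so $H(X_0)\ge-B|X'|$.
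\end{proof}

The next result cuts a configuration into cells whose size is bounded uniformly in $\kappa$.

\begin{prop}[Fragmentation]\label{p:frag}
Let Assumption \ref{a:stab}(b) or (c) hold. For all $\kappa_0,C_0,\e>0$ there is an $M$, and for every $L_0$ there is then an $L_1$, with the following property. If $R\ge L_1$ and $X\subset Q_R$ satisfies \eqref{bd}, then there are $L\in[L_0,L_1]$ and random configurations $X_Q\subset X\cap Q$, $Q\in\cQ_L$, such that
\[
 |X_Q|\le M\kappa L^d,\qquad \Big|X\setminus\bigcup_QX_Q\Big|\le\e\kappa R^d,\qquad \EE\sum_QH(X_Q)\le H(X)+\e\kappa^2R^d .
\]
\end{prop}

\begin{proof}
Take $p,C_1,\omega$ from Lemma \ref{l:apr}. We will choose $M\ge1$, an integer $m\ge5$ and an integer $\ell_0\ge L_0$, in this order. Put $\ell_k:=\ell_0m^k$ for $0\le k\le K:=m^d$, and $L_1:=\ell_K$.

Call a cube $P$ \emph{heavy} if $\sum_{z\in P}u_z^p>M|P|$. Let $A_k$ be the union of the heavy cubes in $\cQ_{\ell_k}\cup\dots\cup\cQ_{\ell_K}$. These sets decrease in $k$. The maximal heavy cubes are disjoint, so $|A_0|\le C_1R^d/M$. Hence there is a $k\in\{1,\dots,K\}$ with
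\[
 |A_{k-1}\setminus A_k|\le\frac{C_1R^d}{MK}.
\]
Set $L:=\ell_k$ and $\ell:=\ell_{k-1}$. A cube of $\cQ_L$ with a heavy child either lies in $A_k$, or has that child in $A_{k-1}\setminus A_k$. The total volume of such cubes is thus at most
\[
 |A_k|+m^d|A_{k-1}\setminus A_k|\le2C_1R^d/M.
\]

Let $\cG$ consist of the other cubes of $\cQ_L$ that meet $Q_R$, so that $L^d\#\cG\le(2R)^d$. We apply Lemma \ref{l:cut}, and put $X_Q:=\emptyset$ for $Q\notin\cG$. H\"older's inequality gives $|X_Q|\le M\kappa L^d$, and Lemma \ref{l:apr} gives
\[
 |X'|\le\omega_*\kappa R^d,\qquad \omega_*:=\omega\big(2C_1/M+2^{d+2}d/m\big).
\]
The error terms in Lemma \ref{l:cut}, divided by $\kappa^2R^d$, add up to at most
\[
 \frac B{\kappa_0}\omega_*+\frac{2^dM^2\sup\varpi}m+CC_0M\int_{\ell_0/2}^\infty\phi(r)r^{d-1}dr .
\]
This sum and $\omega_*$ are both less than $\e$ if we choose first $M$, then $m$ and then $\ell_0$ large.
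\end{proof}

\subsection{The cell problem}

\begin{lem}[Assembly]\label{l:ass}
Let $\delta>0$. Let $K_1,\dots,K_J$ be cubes with disjoint interiors and sides $(1+2\delta)L_j$, where $L_j\ge L$. Let $X_j\subset Q_{L_j}$ satisfy $|X_j|\le\varrho L_j^d$. Then there are translates $X_j'\subset K_j$ of the $X_j$ with
\[
 H\Big(\bigcup_jX_j'\Big)\le\sum_jH(X_j)+\varrho\,\delta^{-d}\tau(\delta L)\sum_j|X_j| .
\]
In particular,
\begin{equation}\label{fill}
 e(L,N)\le8^d\varrho^2\,\tau\big(\varrho^{-1/d}/8\big)L^d\qquad\text{whenever }|N|\le\varrho L^d .
\end{equation}
\end{lem}

\begin{proof}
Translate $X_j$ by the lower corner of $K_j$ plus a random vector, uniform in $[\frac12\delta L_j,\frac32\delta L_j]^d$, independently in $j$. Particles in different cubes are then at distance at least $\delta L$. The expected particle density in each $K_j$ is at most $\varrho\delta^{-d}$. So the expected interaction of one particle with all other cubes is at most $\varrho\delta^{-d}\tau(\delta L)$. Some outcome does at least as well as the expectation.

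For \eqref{fill} with $N\ne0$, divide $Q_L$ into $\lceil\varrho^{1/d}L\rceil^d$ equal cubes. Their side is at least $\frac12\varrho^{-1/d}$. Apply the first part with $\delta=\frac12$ and at most one particle per cube.
\end{proof}

From here on we define $\psi$ on $[0,\infty)^S$ by
\begin{equation}\label{psi2}
 \psi(\sigma):=\inf\Big\{\liminf_{k\to\infty}L_k^{-d}H(X_k):\ L_k\to\infty,\ X_k\subset Q_{L_k},\ L_k^{-d}N(X_k)\to\sigma\Big\}.
\end{equation}
Proposition \ref{p:cell} will show that this agrees with \eqref{psi}.

\begin{lem}[Properties of $\psi$]\label{l:psi}\
\begin{enumerate}[(i)]
\item $\psi$ is finite, convex and continuous, with $\psi(0)=0$ and $\psi(\sigma)\ge-B|\sigma|$.
\item Let $0<\kappa'<\infty$, and let $\sigma\mapsto\lambda\cdot\sigma-c$ be an affine minorant of $\psi_{\kappa'}$. For every $\e>0$ there is an $L_0$ such that
\begin{equation}\label{aff}
 t^{-2}H(X)\ge t^{-1}\big(\lambda\cdot N(X)-\e|X|\big)-(c+\e)L^d
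\end{equation}
for all $t\ge\kappa'$, $L\ge L_0$ and $X\subset Q_L$.
\item $\psi_t$ is non-decreasing in $t$. The function $\psi_\kappa$ is finite, convex and continuous, and $\psi_t\to\psi_\kappa$ pointwise as $t\to\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The lower bound and $\psi(0)=0$ follow from \eqref{stab}, and finiteness follows from \eqref{fill}. By a diagonal argument, $\psi$ is lower semi-continuous and the infimum in \eqref{psi2} is attained by a convergent sequence.

Take optimal sequences $X_k\subset Q_{L_k}$ for $\sigma$ and $X_k'\subset Q_{L_k'}$ for $\sigma'$. Fix $\theta\in(0,1)$ and $\delta>0$. Fill the volume fractions $\theta+o(1)$ and $1-\theta+o(1)$ of a much larger cube with cubes of sides $(1+2\delta)L_k$ and $(1+2\delta)L_k'$, respectively. Lemma \ref{l:ass} yields, with $\vartheta=(1+2\delta)^{-d}$,
\[
 \psi\big(\vartheta(\theta\sigma+(1-\theta)\sigma')\big)\le\vartheta\big(\theta\psi(\sigma)+(1-\theta)\psi(\sigma')\big).
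\]
Letting $\delta\to0$ proves convexity. Continuity follows from (F1).

(ii) Let first $t=\kappa'$, and note that $c\ge0$. Suppose that $X_k\subset Q_{L_k}$ violate \eqref{aff}, with $L_k\to\infty$. Put $M:=(c+1)/\e$.

If $|X_k|\le M\kappa'L_k^d$ along a subsequence, then any limit point $\sigma$ of $N(X_k)/(\kappa'L_k^d)$ along it satisfies $\psi_{\kappa'}(\sigma)\le\lambda\cdot\sigma-c-\e$. Otherwise we regard $X_k$ as a configuration in the larger cube of volume $|X_k|/(M\kappa')$. This produces a $\sigma$ with $|\sigma|=M$ and $\psi_{\kappa'}(\sigma)\le\lambda\cdot\sigma-\e M=\lambda\cdot\sigma-c-1$. Both conclusions contradict the choice of $\lambda$ and $c$.

For $t>\kappa'$, keep each particle with probability $\kappa'/t$ and apply the case just proved to the thinned configuration. By \eqref{thin}, the expectation of the resulting inequality is \eqref{aff}.

(iii) By (ii), every affine minorant of $\psi_{\kappa'}$ is a minorant of $\psi_t$ for $t\ge\kappa'$. This gives monotonicity, and for $\kappa<\infty$ the rest follows from (i). For $\kappa=\infty$, \eqref{fill} gives $\psi_t(\sigma)\le8^d\tau(0)|\sigma|^2$. So $\psi_\infty$ is a finite supremum of continuous convex functions, and (F1) applies.
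\end{proof}

\begin{prop}[Joint limit of volume and density]\label{p:cell}
Let Assumption \ref{a:stab} hold. Let $R_n\to\infty$, $\kappa_n\to\kappa\in(0,\infty]$ and $N_n/(\kappa_nR_n^d)\to\sigma\in(0,\infty)^S$. Then
\[
 \lim_{n\to\infty}\frac{e(R_n,N_n)}{\kappa_n^2R_n^d}=\psi_\kappa(\sigma).
\]
\end{prop}

\begin{proof}
By \eqref{aff}, the liminf is at least $\psi_{\kappa'}(\sigma)$ for every $\kappa'<\kappa$, hence at least $\psi_\kappa(\sigma)$. For the upper bound we fix $\delta\in(0,\frac12)$.
\smallskip

\emph{Step 1: cells of bounded size.}
We claim that there is an $M$ with the following property. For every $L_0$ and all large $n$ there are $L=L_n\ge L_0$, bounded in $n$, and a random configuration $Z_n\subset Q_L$ with finitely many values, such that $|Z_n|\le M\kappa_nL^d$ and
\begin{equation}\label{Z}
 \sigma^a-2\delta\le\frac{\EE N^a(Z_n)}{\kappa_nL^d}\le(1+\delta)\sigma^a,\qquad \frac{\EE H(Z_n)}{\kappa_n^2L^d}\le\psi_\kappa(\sigma)+2\delta .
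\end{equation}

In cases (b) and (c), we use \eqref{psi2} to choose $\Lambda_n\to\infty$ and $Y_n\subset Q_{\Lambda_n}$ with
\[
 \frac{N(Y_n)}{\kappa_n\Lambda_n^d}\to\sigma,\qquad \frac{H(Y_n)}{\kappa_n^2\Lambda_n^d}\le\psi_{\kappa_n}(\sigma)+\frac1n .
\]
We have no control on the size of $\Lambda_n$, so we apply Proposition \ref{p:frag} to $Y_n$, with $\e=\delta$. Pick uniformly at random one of the $(1+o(1))(\Lambda_n/L)^d$ cubes of $\cQ_L$ that meet $Q_{\Lambda_n}$. Let $Z_n$ be its fragment, translated into $Q_L$. Then \eqref{Z} holds for large $n$.

In case (a) we take $M=2|\sigma|$. If $\kappa<\infty$, let $Z_n$ be one fixed, sufficiently late member of an optimal sequence for $\psi(\kappa\sigma)$. If $\kappa=\infty$, choose $\kappa'$ with $|\sigma|\max_aV_{aa}(0)\le\delta\kappa'$, and let $Z$ be such a member for $\psi(\kappa'\sigma)$. Form $Z_n$ by repeating each particle of $Z$ exactly $j_n:=\lfloor\kappa_n/\kappa'\rfloor$ times. Then
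\[
 H(Z_n)=j_n^2H(Z)+\binom{j_n}2\sum_iV_{b_ib_i}(0),
\]
and \eqref{Z} follows from $\psi_{\kappa'}\le\psi_\infty$.
\smallskip

\emph{Step 2: assembly.}
Reserve a cube of volume $\delta R_n^d$ in a corner of $Q_{R_n}$. The rest contains $J_n$ cubes of side $(1+2\delta)L$ with disjoint interiors, where
\[
 J_nL^d/R_n^d\to\vartheta:=(1-\delta)(1+2\delta)^{-d}.
\]
By Carath\'eodory's theorem, $(\EE N(Z_n),\EE H(Z_n))=\sum_{k=1}^{S+2}t_k(N(Z^k),H(Z^k))$ is a convex combination, where the $Z^k$ are values of $Z_n$. We assign $Z^k$ to $\lfloor t_kJ_n\rfloor$ of the cubes. By \eqref{stab}, the energies of these copies add up to at most
\[
 J_n\EE H(Z_n)+(S+2)BM\kappa_nL^d.
\]

Since $\vartheta(1+\delta)<1$, for large $n$ we have used at most $N_n^a$ particles of each species $a$. By \eqref{Z}, at most $C\delta\kappa_nR_n^d$ particles are missing, where $C$ depends only on $d,S,\sigma$. We place them, by \eqref{fill}, in a cube whose side is that of the reserved cube divided by $1+2\delta$. Their density is at most $2^dC\kappa_n$. Their energy is at most $C'\delta\kappa_n^2R_n^d$, with $C'$ independent of $\delta$ and $n$. For $\kappa=\infty$, this uses $\tau(0)<\infty$.

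We choose $L_0$ such that $\max\{M,2^dC\}\,\delta^{-d}\tau(\delta L_0)\le\delta$, and join all pieces by Lemma \ref{l:ass}. This gives
\[
 \limsup_{n\to\infty}\frac{e(R_n,N_n)}{\kappa_n^2R_n^d}\le\vartheta\big(\psi_\kappa(\sigma)+2\delta\big)+C'\delta+|\sigma|\delta .
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

Assumption \ref{a:stab} for any $\kappa$ implies the same assumption for $\kappa=1$. So we may take $\kappa_n=1$ in Proposition \ref{p:cell}, which gives \eqref{psi}. In cases (b) and (c), Lemma \ref{l:apr}(i) gives $\psi_\kappa(\sigma)\ge c|\sigma|^2-C|\sigma|$, which proves the statement on the domain of $E$. It remains to prove the two inequalities of $\Gamma$-convergence.

\subsection{The liminf-inequality}

After a translation, $\Omega\subset(0,r)^d$ for some $r$. Let $\mu_n\weakto\mu$. Passing to a subsequence, we may assume that $E_n(\mu_n)$ tends to its liminf and is bounded from above. For all but countably many $h>0$, the boundaries of the cubes in $\cQ_h$ are $\mu$-null. Fix such an $h$, and let $\mathcal K$ be the set of cubes in $\cQ_h$ that meet $[0,r+h]^d$.

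We claim that for all $\e,L_0>0$ and all large $n$, there are $L=L_n\ge L_0$ and random $X_Q\subset X_n\cap Q$, $Q\in\cQ_L$, with
\begin{equation}\label{fr}
 \Big|X_n\setminus\bigcup_QX_Q\Big|\le\e n,\qquad \EE\sum_QH(X_Q)\le H(X_n)+\e\kappa_n^2\alpha_n^d,
\end{equation}
and such that either $L_n$ is bounded or $L_n/\alpha_n\to h$.

In cases (b) and (c), this is Proposition \ref{p:frag} with $R=r\alpha_n$. In case (a), we apply Lemma \ref{l:cut} with $p=1$, so that $\beta=3-d>0$. We fix a large $m$, and take $\ell=\lfloor h\alpha_n/m\rfloor$ and $M=2(m/h)^d$. For $\cG$ we take all cubes that meet $\alpha_n\Omega$. The hypothesis of the lemma holds for large $n$, because $\sum_zu_z=\alpha_n^d\le M\ell^d$. Since $\ell\to\infty$, the last two error terms are $o(\kappa_n^2\alpha_n^d)$. Furthermore, $\limsup_n|X'|/n$ is at most the $|\mu|$-measure of the closed $3h/m$-neighbourhood of the boundaries of the cubes in $\cQ_h$. This tends to $0$ as $m\to\infty$, and the claim follows.

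Now let $\kappa'<\kappa$, and choose for each $K\in\mathcal K$ an affine minorant $\lambda_K\cdot\sigma-c_K$ of $\psi_{\kappa'}$. Given $\e$, take $L_0$ such that \eqref{aff} holds for all of them. Let $U_{n,K}$ be the union of the cubes $Q/\alpha_n$, $Q\in\cQ_L$, whose centre lies in $K$. These sets cover $\Omega$ for large $n$. Each $U_{n,K}$ differs from $K$ only within a distance $o(1)$ of $\partial K$. Hence $\mu_n(U_{n,K})\to\mu(K)$ and $|U_{n,K}|\to h^d$.

We apply \eqref{aff} with $t=\kappa_n$ to each $X_Q$, take expectations, and use \eqref{fr}. This gives
\[
 E_n(\mu_n)\ge\sum_{K\in\mathcal K}\Big(\lambda_K\cdot\mu_n(U_{n,K})-(c_K+\e)|U_{n,K}|\Big)-\e\Big(2+\max_K|\lambda_K|\Big).
\]
Let $n\to\infty$ and then $\e\to0$. Taking the supremum over the minorants and over $\kappa'<\kappa$, we obtain
\[
 \liminf_{n\to\infty}E_n(\mu_n)\ge\sum_{K\in\mathcal K}h^d\,\psi_\kappa\big(h^{-d}\mu(K)\big).
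\]
The densities $\sum_Kh^{-d}\mu(K)\mathbf 1_K$ converge narrowly to $\mu$ as $h\to0$. By (F2), we conclude that $\liminf_nE_n(\mu_n)\ge E(\mu)$.

\subsection{The limsup-inequality}

Let $E(\mu)<\infty$. We may assume that all $\mu^a\ne0$. Indeed, $E$ is convex, so we can approximate $\mu$ by $(1-\delta)\mu+\delta\bar\mu$, where $\bar\mu$ has constant positive densities. Let $N_n$ be as in the theorem.
\smallskip

\emph{Step 1: reduction to step functions.}
For $h=2^{-k}$, let $K_1,\dots,K_J$ be the cubes of $\cQ_h$ contained in $\Omega$, and let $\Omega_h$ be their union. We construct $\rho_h=\sum_i\sigma_i\mathbf 1_{K_i}$ with $\sigma_i\in(0,\infty)^S$ such that, as $h\to0$,
\[
 \int\rho_h=\mu(\Omega),\qquad\rho_h\weakto\mu,\qquad\limsup_{h\to0}E(\rho_h)\le E(\mu).
\]

Start with the averages of $\rho$ over the $K_i$. By Jensen's inequality, their energy is at most $\int_{\Omega_h}\psi_\kappa(\rho)=\int_\Omega\psi_\kappa(\rho)+o(1)$.

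For small $h$, the cubes on which the average has norm at most $4/|\Omega|$ have total volume at least $|\Omega|/2$. Spread the missing mass $\int_{\Omega\setminus\Omega_h}\rho=o(1)$ uniformly over them. By the continuity of $\psi_\kappa$, this costs $o(1)$.

Next, partition $\Omega$ into Borel sets $\Omega_i$ by assigning each point to a nearest cube $K_i$, and add $h^{-d}\mu_{\rm s}(\Omega_i)$ on $K_i$. By (F1) and Jensen's inequality for $\psi_\kappa^\rec$, this costs at most the second term in \eqref{E}. Mass is moved over a distance $o(1)$, because $\Omega$ is the closure of its interior.

Finally, take the convex combination with the constant density $\mu(\Omega)/|\Omega_h|$, giving weight $h$ to the latter.
\smallskip

\emph{Step 2: placing the particles.}
Fix $h$ and $\delta>0$. Split $N_n=\sum_iN_{n,i}$ with $N_{n,i}/n\to h^d\sigma_i$, and put $R_n:=\alpha_nh/(1+2\delta)$. For each $i$, take a configuration in $Q_{R_n}$ with particle numbers $N_{n,i}$ and energy $e(R_n,N_{n,i})+o(1)$. Lemma \ref{l:ass} places these configurations in the cubes $\alpha_nK_i$, at an extra cost of at most
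\[
 C\kappa_n\delta^{-d}\tau(\delta R_n)\,n=o(\kappa_n^2\alpha_n^d).
\]
By Proposition \ref{p:cell}, the resulting empirical measures satisfy
\[
 \limsup_{n\to\infty}E_n(\mu_n)\le\sum_ih^d(1+2\delta)^{-d}\,\psi_\kappa\big((1+2\delta)^d\sigma_i\big).
\]
The right-hand side tends to $E(\rho_h)$ as $\delta\to0$. Moreover, the bounded Lipschitz distance between $\mu_n$ and $\rho_h$ is at most $Ch+o(1)$. A diagonal argument yields a recovery sequence for $\mu$ with particle numbers $N_n$. This completes the proof of Theorem \ref{t:main}. \qed

\section{Proof of Theorem \ref{t:unst}}\label{s:unst}

Since $H$ is unstable, there are non-empty configurations $Y_k$ with $H(Y_k)\le-k^3|Y_k|$. We may assume that each has a particle at the origin. Let $k_n\to\infty$ so slowly that $k_n$, $|Y_{k_n}|$ and the diameter of $Y_{k_n}$ are at most $\log n$ for large $n$. Suppose that $\kappa_n\le k_n$. Then the diameter of $Y_{k_n}/\alpha_n$ tends to $0$.

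Measures with bounded densities are dense in $M(\Omega)$, so it suffices to treat such a $\mu$. Fix a closed cube $K$ in the interior of $\Omega$. Place $\lfloor n/(k_n|Y_{k_n}|)\rfloor$ copies of $Y_{k_n}/\alpha_n$ at independent uniform points of $K$. These use $o(n)$ particles. Draw the positions and species of the other particles independently from $\mu$. Then $\mu_n\weakto\mu$ in probability.

For large $n$, the pairs within the copies contribute to $E_n$ at most
\[
 -\frac1{\kappa_nn}\,k_n^3\,\frac n{2k_n}\le-\frac{k_n}2 .
\]
Any other pair consists of independent particles whose laws have bounded densities. Since $\tau(0)<\infty$, the positive parts of these interactions contribute at most a constant $C$ in expectation. By Markov's inequality, $E_n(\mu_n)\le2C-k_n/2$ with probability at least $\frac12$. We can therefore select outcomes with $\mu_n\weakto\mu$ and $E_n(\mu_n)\to-\infty$. \qed

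\section{Proof of Theorem \ref{t:quad}}\label{s:quad}

\emph{Proof of (i).}
Fix $L$, and let $\nu$ be admissible for $e_{\rm c}(L,\sigma)$ with $I(\nu)<\infty$. Draw $\lfloor tL^d\sigma^a\rfloor$ particles of species $a$ independently from the normalised measure $\nu^a$. Then $t^{-2}\EE H\to I(\nu)$ as $t\to\infty$. Hence
\begin{equation}\label{fek}
 \limsup_{t\to\infty}t^{-2}e\big(L,\lfloor tL^d\sigma\rfloor\big)\le e_{\rm c}(L,\sigma).
\end{equation}

Conversely, take almost minimisers $X_t$ of the discrete problem. Along a subsequence, their counting measures divided by $t$ converge narrowly to an admissible $\nu$. Replacing $V_{ab}$ by bounded continuous minorants changes the effect of the missing diagonal to $O(1/t)$. If the $V_{ab}$ are lower semi-continuous, monotone convergence in the minorants gives $\liminf t^{-2}H(X_t)\ge I(\nu)$ along this subsequence. So in this case \eqref{fek} is a limit and an equality.

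Given any $L_k\to\infty$, we choose $t_k\to\infty$ fast enough and apply Proposition \ref{p:cell}. This proves (i). Without semi-continuity, the same argument gives
\begin{equation}\label{ub}
 \psi_\infty(\sigma)\le\liminf_{L\to\infty}L^{-d}e_{\rm c}(L,\sigma).
\end{equation}

\emph{Proof of (ii).}
For $\xi\ne0$, $\zeta\in\mathbb C^S$ and small $\e\ge0$, consider the positive densities
\[
 \rho^a(x):=\sigma^a+\e\operatorname{Re}\big(\zeta^ae^{2\pi i\xi\cdot x}\big),\qquad x\in Q_L.
\]
They become admissible after multiplication by factors $1+o(1)$. Since $V_{ab}\in L^1$,
\[
 L^{-d}I(\rho)\to q(\sigma)+\frac{\e^2}4\,\overline\zeta\cdot\widehat{\mathbf V}(\xi)\zeta\qquad\text{as }L\to\infty .
\]
By \eqref{ub} with $\e=0$, we get $\psi_\infty(\sigma)\le q(\sigma)$. If $\widehat{\mathbf V}$ has a negative eigenvalue somewhere, then by continuity it has one at some $\xi\ne0$. Taking a corresponding eigenvector $\zeta$ and $\e>0$ gives the strict inequality.
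\smallskip

\emph{Proof of (iii).}
Necessity follows from (ii). Assume that $\widehat{\mathbf V}$ is positive semi-definite everywhere. Let $\nu$ be admissible with $I(\nu)<\infty$, and let $\nu_\e$ be its standard mollification. We first show that $I(\nu_\e)\to I(\nu)$ as $\e\to0$. This is clear for the continuous kernels $U_{ab}$ and $\min\{v_a,T\}$, where $T>v_a(1)$.

For an open Euclidean ball $D$ centred at $0$ and any $w\in\R^d$,
\begin{equation}\label{dbl}
 (\nu^a\otimes\nu^a)\{x-y\in D+w\}\le C_d\,(\nu^a\otimes\nu^a)\{x-y\in D\}.
\end{equation}
To see this, tile $\R^d$ by cubes $P$ whose diameter is half the radius of $D$. The set on the left is covered by the products $P\times P'$, where $P'$ runs over at most $C_d$ fixed lattice translates of $P$. Its measure is thus at most $C_d\sum_P\nu^a(P)^2$, which is bounded by the right-hand side.

The superlevel sets of $(v_a(\|\cdot\|_2)-T)_+$ are such balls. By \eqref{dbl} and the layer-cake formula, the energy of $\nu^a_\e$ for this kernel is at most $C_d$ times that of $\nu^a$. The latter tends to $0$ as $T\to\infty$, because $I(\nu)<\infty$. Hence $I(\nu_\e)\to I(\nu)$.

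By Plancherel's theorem, the symmetric bilinear form $I(\cdot,\cdot)$ associated with $I$ is positive semi-definite on $L^2$. Let $g$ equal $\sigma$ on $[-1-\sqrt L,\,L+1+\sqrt L]^d$, and $0$ elsewhere. Then
\[
 I(\nu_\e)\ge2I(\nu_\e,g)-I(g).
\]
For $\e\le1$, the function $V_{ab}*g^b$ differs from $\sigma^b\int V_{ab}$ by at most $\sigma^b\int_{|x|\ge\sqrt L}|V_{ab}|$ on the support of $\nu_\e$. Therefore $I(\nu_\e,g)=(q(\sigma)+o(1))L^d$ as $L\to\infty$, uniformly in $\nu$ and $\e$. Also $I(g)=(q(\sigma)+o(1))L^d$. We conclude that $e_{\rm c}(L,\sigma)\ge(q(\sigma)-o(1))L^d$. By (i) and (ii), $\psi_\infty=q$ on $(0,\infty)^S$, and by continuity on $[0,\infty)^S$. \qed

\begin{thebibliography}{vMMP14}

\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem[BS21]{BS21} P.~Bella and M.~Sch\"affner. Local boundedness and Harnack inequality for solutions of linear non-uniformly elliptic equations. \emph{Comm. Pure Appl. Math.}, 74, 2021. ArXiv: 1901.07958.

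\bibitem[CFKS87]{CFKS87} H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem[CP18]{CP18} J.~A. Ca\~nizo and F.~S. Patacchini. Discrete minimisers are close to continuum minimisers for the interaction energy. \emph{Calc. Var. Partial Differential Equations}, 57, 2018.

\bibitem[Fis64]{Fi64} M.~E. Fisher. The free energy of a macroscopic system. \emph{Arch. Ration. Mech. Anal.}, 17:377--410, 1964.

\bibitem[GPPS13]{GPPS13} M.~G.~D. Geers, R.~H.~J. Peerlings, M.~A. Peletier, and L.~Scardia. Asymptotic behaviour of a pile-up of infinite walls of edge dislocations. \emph{Arch. Ration. Mech. Anal.}, 209:495--539, 2013.

\bibitem[HSV20]{HSV20} D.~Hardin, E.~B. Saff, and O.~Vlasiuk. Asymptotic properties of short-range interaction functionals. ArXiv: 2010.11937, 2020.

\bibitem[JLM23]{JLM23} M.~Jex, M.~Lewin, and P.~S. Madsen. Classical density functional theory: the local density approximation. ArXiv: 2310.18028, 2023.

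\bibitem[MP72]{MP72} C.~Marchioro and E.~Presutti. Thermodynamics of particle systems in the presence of external macroscopic fields. I. Classical case. \emph{Comm. Math. Phys.}, 27, 1972.

\bibitem[MS26]{MS26} C.~McSwiggen and S.~Serfaty. Hydrodynamics for hypersingular interactions by $\Gamma$-convergence of gradient flows. ArXiv: 2610.34136, 2026.

\bibitem[Roc70]{Ro70} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem[Rue69]{Ru69} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.

\bibitem[Rue70]{Ru70} D.~Ruelle. Superstable interactions in classical statistical mechanics. \emph{Comm. Math. Phys.}, 18:127--159, 1970.

\bibitem[S\"ut11]{Su11} A.~S\"ut\H o. Ground state at high density. \emph{Comm. Math. Phys.}, 305:657--710, 2011.

\bibitem[vM18]{vM18} P.~van Meurs. Many-particle limits and non-convergence of dislocation wall pile-ups. \emph{Nonlinearity}, 31, 2018. ArXiv: 1704.01711.

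\bibitem[vM19]{vM19} P.~van Meurs. The continuum limit of interacting dislocations on multiple slip systems. ArXiv: 1911.10667, 2019.

\bibitem[vMMP14]{vMMP14} P.~van Meurs, A.~Muntean, and M.~A. Peletier. Upscaling of dislocation walls in finite domains. \emph{European J. Appl. Math.}, 25(6):749--781, 2014.

\end{thebibliography}

\end{document}
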